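# A short proof of the sharp Sobolev threshold for Schrödinger and heat equations with power nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineau and Taylor determined the highest Sobolev regularity at which the heat equation, and for $p\ge 3/2$ the Schrödinger equation, with nonlinearity $\pm|u|^{p-1}u$ is well posed. We give a short proof of both the well-posedness and the non-existence statements. For the Schrödinger equation with $p<3/2$ and $d\ge2$, it also gives a larger range of well-posedness.

## 1. Introduction

Let $d\ge1$, $p>1$ and $F(z)=\pm|z|^{p-1}z$. We study complex-valued solutions on $\mathbb R^d$ of
$$
i\partial_tu-\Delta u=F(u)\quad\text{(NLS)},\qquad\qquad \partial_tu-\Delta u=F(u)\quad\text{(NLH)},
$$
with $u(0)=f$ in the Bessel potential space $W^{s,q}$, $1<q<\infty$. For (NLS) we always take $q=2$. Put $s_c=\frac dq-\frac2{p-1}$.

Solutions are understood in the sense of Duhamel's formula. *Locally well posed* means the following. For each ball of $W^{s,q}$ there are $T>0$ and a bounded continuous solution map from the ball to $C([0,T];W^{s,q})$, with $[-T,T]$ in place of $[0,T]$ for (NLS). For $s\ge2$ the solution is unique in this space. For $s<2$ it is unique in an auxiliary space specified in the proof.

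**Theorem 1.** (NLS) is locally well posed in $H^s$ if
$$
\max\{0,s_c\}<s<s^*:=\min\Big\{p+\tfrac52,\ \ 3p,\ \ 2p+1+\tfrac2{d+2}\Big\}.
$$
In particular, $s^*=p+\frac52$ whenever $p\ge\frac32$.

**Theorem 2.** (NLH) is locally well posed in $W^{s,q}$ if $\max\{0,s_c\}<s<p+2+\frac1q$.

**Theorem 3.** Suppose $p$ is not an odd integer and $s\ge\max\{s_c,\,p+2+\frac1q\}$. Let $f\in C_c^\infty$ be odd in $x_1$, with $\partial_1f\not\equiv0$ on $\{x_1=0\}$. Then, for every $T>0$, neither equation has a solution in $C([0,T];W^{s,q})$ with datum $f$.

The data in Theorem 3 can be arbitrarily small.

### Previous results

The best previous results are those of Pineau and Taylor [PT], and I know of no other proof of them. They proved:

- Theorem 1 with upper bound $\min\{p+\frac52,2p+1\}$, improved to $\min\{p+\frac52,3p\}$ when $d=1$;
- Theorem 2;
- Theorem 3 for particular data.

Earlier well-posedness results for (NLS) stayed below $\min\{2p,p+2\}$; see [Wa] and the references in [PT]. They rest on the idea of Kato [K] and Tsutsumi of trading two space derivatives for one time derivative. Cazenave, Dickstein and Weissler [CDW] proved non-existence for $1<p<2$ above a threshold that depends on $d$.

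### What is new

The main contribution is the proof. It simplifies each of the three main parts of [PT].

1. **The nonlinear estimate.** The proof in [PT] uses spline approximation, Oswald's theorem and many cases. Here one pointwise inequality and one change of variables give a chain rule with arbitrary Hölder exponents (Proposition 5).
2. **The Schrödinger equation.** The proof in [PT] uses a special time truncation, a modulation decomposition and regularized equations. It treats $2<s<4$, $4\le s<6$ and $s\ge6$ separately, with subcases in $d$ and $p$, and quotes the literature for $s\le2$. Here the ordinary Picard iteration covers all $s,d,p$ at once, using three estimates on a fixed time interval.
3. **Non-existence.** We rescale around $\{x_1=0\}$. The nonlinearity is never differentiated, and even integers $p$ need no separate treatment.

The range in Theorem 1 is new for $d\ge2$ and $p<\frac32$. For example, the sharp bound $p+\frac52$ is now reached for all $p\ge\frac54$ when $d\le6$.

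Several ideas are borrowed. The gain of $1/q$ derivatives goes back to Bourdaud–Meyer [BM] and Oswald [O], and to Kateb [Ka] for powers of real functions. Using it in both $t$ and $x$ is the idea of [PT]. Intervals of monotonicity and $p$-variation are established tools for real composition operators; see [BLS]. We use the smoothing argument of Bona–Smith [BS] in the form of nonlinear interpolation [T, ABITZ], and Weissler's weighted norm [We]. The use of odd data follows [CDW, PT].

### Notation and standard facts

Fix an integer $m>p+1$ and write $\delta_hg(x)=g(x+h)-g(x)$. The letters $M,N$ denote dyadic numbers $\ge1$. Let $P_{\le N}$ have symbol $\varphi(\xi/N)$, where $0\le\varphi\le1$ is smooth, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and
$$\|u\|_{B^\alpha_q}=\sup_NN^\alpha\|P_Nu\|_q .$$
We use the Sobolev and Bernstein inequalities freely, as well as
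$$|F(z)-F(w)|\le p(|z|+|w|)^{p-1}|z-w|.\tag{1}$$

We also measure smoothness in one distinguished variable. Let $Q_N$, $\delta_h$ and $\partial$ be the Littlewood–Paley projections, differences and derivative in that variable. Let $Z$ be a Lebesgue space or the Strichartz space $S$ of Section 3. For $0<\alpha<m$, the following classical norms are equivalent [BB, Tr], and we denote any of them by $\|u\|_{\Lambda^\alpha Z}$:
$$
\sup_NN^\alpha\|Q_Nu\|_Z,\qquad
\|u\|_Z+\sup_{0<h\le1}\frac{\|\delta_h^mu\|_Z}{h^{\alpha}},\qquad
\sup_{0<h\le1}\ \inf_v\frac{\|u-v\|_Z+h^m\sum_{k=0}^m\|\partial^kv\|_Z}{h^{\alpha}}.\tag{2}
$$
The $B^\alpha_q$ norm is equivalent to the sum of the $\Lambda^\alpha L^q$ norms in the $d$ coordinate directions.

The other results we quote are linear estimates, stated where they are used.

## 2. The chain rule

For $a,b\ge0$ let $H(a,b)=b^m(a+b)^{p-m}$, with $H(0,0)=0$. This function is homogeneous of degree $p$, decreasing in $a$ and increasing in $b$. The next lemma contains the gain of $1/q$ derivatives.

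**Lemma 4.** Let $\ell=pq$. Let $g=\sum_Mg_M$ be a finite sum of smooth real functions on $\mathbb R$ with $g_M'\in W^{1,\ell}$. Then for $h>0$,
$$
\Big(\int H(|g|,h|g'|)^q\Big)^{1/\ell}\lesssim h^{1+1/\ell}\sum_M\Big(\int|g_M'|^{\ell-1}|g_M''|\Big)^{1/\ell}.
$$

*Proof.* Let $J$ be a component of $\{g'\ne0\}$ and put $\lambda_J=\sup_J|g'|$. The function $H(a,b)^q/b$ increases in $b$, and $g$ is monotone on $J$. Substituting $z=g(x)$ gives
$$
\int_JH(|g|,h|g'|)^q\le\int_JH(|g|,h\lambda_J)^q\frac{|g'|}{\lambda_J}\le\frac1{\lambda_J}\int_{\mathbb R}H(|z|,h\lambda_J)^q\,dz=Ch^{\ell+1}\lambda_J^\ell .
$$
The last integral converges because $(m-p)q>1$.

Since $g'$ tends to $0$ at the ends of $J$, finite or not, we have $\lambda_J\le\sum_M\operatorname{osc}_Jg_M'$. The inequality $|a-b|^\ell\lesssim\big||a|^{\ell-1}a-|b|^{\ell-1}b\big|$ for real $a,b$ gives
$$(\operatorname{osc}_Jg_M')^\ell\lesssim\int_J|g_M'|^{\ell-1}|g_M''|.$$
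Sum over the disjoint intervals $J$, using Minkowski's inequality. ∎

**Proposition 5.** Let $1<q<\infty$ and $1\le r,\rho\le\infty$ satisfy $\frac1q=\frac{p-1}r+\frac1\rho$, and let $0<\alpha<p+\frac1q$. For complex $u(x,y)$ on $\mathbb R\times\mathbb R^n$, $n\ge0$, with distinguished variable $x$,
$$\|F(u)\|_{\Lambda^\alpha L^q}\lesssim\|u\|_r^{p-1}\|u\|_{\Lambda^\alpha L^\rho}.$$

*Proof.* Write $\mathcal A=\|u\|_r$ and $\mathcal B=\|u\|_{\Lambda^\alpha L^\rho}$. Hölder's inequality gives $\|F(u)\|_q\lesssim\mathcal A^{p-1}\mathcal B$.

Given $0<h\le1$, choose $N$ with $\frac12<hN\le1$ and put $v=Q_{\le N}u$. By (1), $\|F(u)-F(v)\|_q\lesssim\mathcal A^{p-1}\mathcal Bh^\alpha$. It remains to prove the same bound for $\|\delta_h^mF(v)\|_q$.

For $1\le\mu\le p$ define $\rho_\mu$ by $\frac\mu{\rho_\mu}=\frac{\mu-1}r+\frac1\rho$. Note that $\rho_p=pq$. By Hölder, $\|Q_Mu\|_{\rho_\mu}^\mu\lesssim\mathcal A^{\mu-1}\mathcal BM^{-\alpha}$. Summing a geometric series,
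$$
\Big(\sum_{M\le N}(hM)^k\|Q_Mu\|_{\rho_\mu}\Big)^\mu\lesssim\mathcal A^{\mu-1}\mathcal Bh^\alpha\qquad\text{for real }k>\alpha/\mu.\tag{3}
$$

*Step 1: a pointwise bound.* Suppress $y$ and put
$$
b_0=|v(x)|,\qquad b_1=h|v'(x)|,\qquad b_j=h^j\sup_{[x,x+mh]}|v^{(j)}|\quad(2\le j\le m),\qquad A=\sum_{j=0}^mb_j .
$$
We claim that
$$|\delta_h^mF(v)(x)|\lesssim\sum_{j=1}^mA^p\,(b_j/A)^{m/j}.\tag{4}$$
If $A=0$ the left side vanishes. Otherwise let $\theta=\max_{j\ge1}(b_j/A)^{1/j}\le1$. On $[x,x+mh]$ we have $h^j|v^{(j)}|\lesssim\theta^jA$ for $1\le j\le m$, and hence $|v-v(x)|\lesssim\theta A$. Also $|v(x)|\ge(1-m\theta)A$.

If $\theta$ is below a small constant, then $|v|\approx A$ on this interval. The ordinary chain rule and $|D^kF(z)|\lesssim|z|^{p-k}$ then give $h^m|\partial^mF(v)|\lesssim A^p\theta^m$ there. If $\theta$ is above that constant, then $|F(v)|\lesssim A^p\lesssim A^p\theta^m$ there. Both cases give (4).

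*Step 2: the terms $j\ge2$.* Bound the supremum in $b_j$ by $|v^{(j)}(x)|+\int_x^{x+mh}|v^{(j+1)}|$. Bernstein's inequality then gives $\|b_j\|\lesssim h^j\|v^{(j)}\|$ in every Lebesgue norm. In particular $\|A\|_r\lesssim\mathcal A$.

Take $\mu=\min\{p,m/j\}$, so that $j\mu\ge\min\{2p,m\}>\alpha$. Since $b_j\le A$, the $j$th term of (4) is at most $A^{p-\mu}b_j^\mu$. By (3) with $k=j$,
$$\|A^{p-\mu}b_j^\mu\|_q\le\|A\|_r^{p-\mu}\|b_j\|_{\rho_\mu}^\mu\lesssim\mathcal A^{p-1}\mathcal Bh^\alpha .$$

*Step 3: the term $j=1$.* This term is at most $H(|v|,h|v'|)$. At each point, some $g\in\{\operatorname{Re}v,\operatorname{Im}v\}$ satisfies $|v'|\le2|g'|$. Since $|g|\le|v|$, at that point $H(|v|,h|v'|)\le2^mH(|g|,h|g'|)$.

For each of the two choices of $g$, apply Lemma 4 for almost every $y$, with $g_M$ the real or imaginary part of $Q_Mu$. Take $L^{pq}$ norms in $y$. The inequalities of Minkowski, Hölder and Bernstein give
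$$
\|H(|v|,h|v'|)\|_q\lesssim\Big(\sum_{M\le N}(hM)^{1+\frac1{pq}}\|Q_Mu\|_{pq}\Big)^p .
$$
Now (3) applies with $\mu=p$, precisely because $\alpha<p+\frac1q$. ∎

**Corollary 6.** Let $1\le r\le\infty$, $\beta=d(p-1)/r$ and $0<\alpha<p+\frac1q$. Then on $\mathbb R^d$,
$$\|F(u)\|_{B^\alpha_q}\lesssim\|u\|_r^{p-1}\|u\|_{B^{\alpha+\beta}_q}.$$

*Proof.* If $r\ge q(p-1)$, apply Proposition 5 in each coordinate and use $B^{\alpha+\beta}_q\subset B^\alpha_\rho$.

Otherwise $\beta>d/q$. Proposition 5 with the exponents $q(p-1)$ and $\infty$ gives
$$\|F(u)\|_{B^\alpha_q}\lesssim\|u\|_r^{r/q}\|u\|_\infty^{p-1-r/q}\|u\|_{B^\alpha_\infty}.$$
Normalize $\|u\|_r=1$ and define $K>0$ by $\|u\|_{B_q^{\alpha+\beta}}=K^{\alpha+\beta+d/r-d/q}$. By Bernstein,
$$\|P_Nu\|_\infty\lesssim\min\{N^{d/r},\ K^{d/r}(K/N)^{\alpha+\beta-d/q}\}.$$
Hence $\|u\|_\infty\lesssim K^{d/r}$ and $\|u\|_{B^\alpha_\infty}\lesssim K^{\alpha+d/r}$. The product above is therefore $\lesssim K^{\alpha+\beta+d/r-d/q}$, as required. ∎

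## 3. The Schrödinger equation

### 3.1. Exponents and spaces

Put $I=[-1,1]$ and $\gamma=2+\frac4d$. For an interval $J$ let $S(J)=C_b(J;L^2)\cap L^\gamma(J\times\mathbb R^d)$. Strichartz's estimates [S, KT] imply that, for $G$ supported in a fixed bounded time interval,
$$
\|e^{-it\Delta}f\|_{S(\mathbb R)}\lesssim\|f\|_2,\qquad\Big\|\int_{t_0}^te^{-i(t-t')\Delta}G(t')\,dt'\Big\|_{S(\mathbb R)}\lesssim\|G\|_{L^a_{t,x}}\quad(\gamma'\le a\le2).\tag{5}
$$
Indeed, on such an interval $L^a_{t,x}\subset L^{\gamma'}_{t,x}+L^1_tL^2_x$. We take
$$\frac1a=\frac12+\kappa,\qquad\kappa=\min\Big\{\frac{p-1}2,\frac1{d+2}\Big\},\qquad\text{so that}\quad s^*=\min\Big\{p+\frac52,\ 2p+\frac2a\Big\}.$$

Given $s$ as in Theorem 1, fix $\sigma,\nu,r_0$ with
$$\max\{0,s_c\}<\sigma<\min\{s,\tfrac d2\},\qquad\max\{2,s\}<\nu<s^*,\qquad \tfrac d{r_0}=\tfrac d2-\sigma .$$
Let $r_c=(p-1)(d+2)/2$, so that $\frac d2-\frac{d+2}{r_c}=s_c$. Choose $r_1\in(r_c,2r_c]$ with $\frac d2-\frac{d+2}{r_1}\le\sigma$, and set $r=\max\{2,p,r_1\}$. These choices have three consequences.

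- Both $r_0$ and $r$ are subcritical:
$$d(p-1)/r_0<2,\qquad(d+2)(p-1)/r<2.\tag{6}$$
- We have $\kappa\le\frac{p-1}r\le\kappa+\frac1{d+2}$. So $\frac1\rho:=\frac1a-\frac{p-1}r$ defines $\rho\in[2,\gamma]$, and $S(I)\subset L^\rho(I\times\mathbb R^d)$.
- If $r>\gamma$ then $r=r_1$, because $p>\gamma$ implies $p<r_c$.

The distinguished variable is now $t$. On $I$ we define $\Lambda^\alpha Z$ by the third norm in (2). We use three spaces of functions on $I\times\mathbb R^d$:
$$
S=S(I),\qquad Y=L^r_{t,x}\cap L^\infty_tL^{r_0}_x,\qquad X=L^\infty_tB^\nu_2\cap\Lambda^{\nu/2}S .
$$
The iteration will contract in $S$, be small in $Y$, and propagate regularity in $X$.

Let $E$ be the usual extension from $I$ to $\mathbb R$ by reflections of order $m$, followed by a cutoff to $[-2,2]$. It acts only in $t$ and is bounded on vector-valued Lebesgue spaces and Sobolev spaces of order $m$. By the third norm in (2), it is also bounded on $\Lambda^\alpha Z$.

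Finally, put $\tau_N=1/(mN^2)$ and
$$e_N(w)=\|P_Nw\|_{L^\infty(I;L^2)}+\|\delta_{\tau_N}^mw\|_{S([-1,\,1-N^{-2}])}.$$
Directly from the definitions,
$$e_N(w)\lesssim\|w\|_S,\qquad e_N(w)\lesssim N^{-\nu}\|w\|_X.\tag{7}$$

### 3.2. Time differences control spatial frequencies

**Lemma 7.** Suppose $(i\partial_t-\Delta)w=G$ on the interval $J$ with endpoints $t$ and $t+m\tau$, where $\tau=\pm\tau_N$ and $N\ge2$. Then for $2\le\ell\le\infty$,
$$\|P_Nw(t)\|_\ell\lesssim\|P_N\delta_\tau^mw(t)\|_\ell+\int_J\|P_NG(t')\|_\ell\,dt'.$$

*Proof.* For $|t'|\le N^{-2}$, the operators $e^{-it'\Delta}$ are uniformly bounded in $L^\ell$ on frequencies $|\xi|\le2N$. So Duhamel's formula gives, for $0\le k\le m$,
$$P_Nw(t+k\tau)=e^{-ik\tau\Delta}P_Nw(t)+O_{L^\ell}\Big(\int_J\|P_NG\|_\ell\Big).$$
Hence $P_N\delta_\tau^mw(t)=(e^{-i\tau\Delta}-1)^mP_Nw(t)$ up to an error of the same size.

On the Fourier support of $P_N$ we have $\frac1{4m}\le|\tau||\xi|^2\le\frac4m<2\pi$. Thus $(e^{i\tau|\xi|^2}-1)^{-m}$ agrees there with a fixed $C_c^\infty$ function of $\xi/N$, which is a bounded multiplier on $L^\ell$. ∎

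### 3.3. Three estimates

Let $\Phi_f(u)(t)=e^{-it\Delta}f-i\int_0^te^{-i(t-t')\Delta}F(u(t'))\,dt'$ for $t\in I$.

**Proposition 8.** There is $C_0$ such that
$$\|\Phi_f(u)-\Phi_g(v)\|_S\le C_0\big(\|f-g\|_2+\max\{\|u\|_{L^r_{t,x}},\|v\|_{L^r_{t,x}}\}^{p-1}\|u-v\|_S\big),\tag{8}$$
$$\|\Phi_f(u)\|_X\le C_0\big(\|f\|_{H^\nu}+\|u\|_Y^{p-1}\|u\|_X\big).\tag{9}$$
Moreover, if $w\in S$ solves $(i\partial_t-\Delta)w=G$ with $G\in L^a_{t,x}$, then
$$\|w\|_Y\lesssim\|w\|_S+\sum_NN^\sigma e_N(w)+\|G\|_{L^{r/p}_{t,x}}.\tag{10}$$

*Proof of (8).* Combine (5), (1) and Hölder's inequality with $\frac1a=\frac{p-1}r+\frac1\rho$.

*Proof of (9).* Let $G=F(Eu)$ and $D=\|u\|_Y^{p-1}\|u\|_X$. Since $\frac\nu2<p+\frac1a$, Proposition 5 applies in $t$. Since $0<\nu-2<p+\frac12$, Corollary 6 applies at each time, with the exponent $r_0$ and $\beta<2$. Together they give
$$\|G\|_{\Lambda^{\nu/2}L^a}+\|G\|_{L^\infty_tB_2^{\nu-2}}\lesssim D.$$

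Let $w(t)=-i\int_{-\infty}^te^{-i(t-t')\Delta}G(t')\,dt'$. The map $G\mapsto w$ commutes with time translations. Applying (5) to $G$ and to $\delta_h^mG$ therefore gives $\|w\|_{\Lambda^{\nu/2}S(\mathbb R)}\lesssim D$. Lemma 7 with $\ell=2$ then gives $\|w(t)\|_{B^\nu_2}\lesssim D$ for all $t$. Thus $\|w\|_X\lesssim D$.

On $I$ we have $\Phi_f(u)=w+e^{-it\Delta}g$, where $g=f-w(0)$ satisfies $\|g\|_{B_2^\nu}\lesssim\|f\|_{H^\nu}+D$. The free flow preserves the $B_2^\nu$ norm. Since $\nu<2m$, we also have
$$\|\delta_h^me^{-it\Delta}g\|_{S(\mathbb R)}\lesssim\|(e^{-ih\Delta}-1)^mg\|_2\lesssim\sum_N\min\{1,hN^2\}^m\|P_Ng\|_2\lesssim h^{\nu/2}\|g\|_{B^\nu_2}.$$
This proves (9).

*Proof of (10).* Bernstein gives $\|w\|_{L^\infty_tL^{r_0}_x}\lesssim\sum_NN^\sigma e_N(w)$. If $r\le\gamma$, then $\|w\|_{L^r_{t,x}}\lesssim\|w\|_S$ and we are done.

Let $r>\gamma$. Interpolating between $L^\gamma_{t,x}$ and $L^\infty_{t,x}$ gives, for any $z\in S$,
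$$\|P_Nz\|_{L^r_{t,x}}\lesssim N^{\frac d2-\frac{d+2}r}\|z\|_S\le N^\sigma\|z\|_S .$$
This handles $P_1w$. For $N\ge2$ use Lemma 7 with $\ell=r$, taking $\tau=\tau_N$ for $t\le0$ and $\tau=-\tau_N$ for $t>0$. Take the $L^r_t$ norm. The difference term contributes $\lesssim N^\sigma e_N(w)$. By Bernstein in $x$ and Young's inequality in $t$, the integral term contributes
$$\lesssim N^{-2+(d+2)(p-1)/r}\|G\|_{L^{r/p}_{t,x}}.$$
This is summable in $N$ by (6). ∎

### 3.4. Proof of Theorem 1

Define the Picard iterates $U_0f=0$ and $U_{n+1}f=\Phi_f(U_nf)$.

Rescaling makes the $Y$ norm small, but it may make the $L^2$ norm large, by a fixed power of the scaling parameter. To overcome this, we bound the first $k$ iterates before rescaling. Each further difference of iterates then carries at least $k$ small factors, which beats any fixed power.

*Step 1: each iterate is bounded.* Let $\mathfrak B\ni0$ be a set of data with $\|f\|_{H^s}\le R$ that is stable under every $P_{\le N}$. Put $y_n=\sup_{f\in\mathfrak B}\|U_nf\|_Y$. Let $L_n$ be the least constant such that, for $f,g\in\mathfrak B$,
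$$\|U_nf-U_ng\|_S\le L_n\|f-g\|_2,\qquad\|U_nf\|_X\le L_n\|f\|_{H^\nu}\quad(\text{if }f\in H^\nu).$$
By (8) and (9),
$$L_{n+1}\le C_0(1+y_n^{p-1}L_n).\tag{11}$$
Write $U_nf=(U_nf-U_nP_{\le N}f)+U_nP_{\le N}f$ and apply (7). This gives
$$e_N(U_nf)\lesssim L_nN^{-s}c_N(f),\qquad c_N(f):=N^s\|f-P_{\le N}f\|_2+N^{s-\nu}\|P_{\le N}f\|_{H^\nu}.\tag{12}$$
Since $0<s<\nu$, Plancherel's theorem gives $\sum_Nc_N(f)^2\lesssim\|f\|_{H^s}^2$.

As $\sigma<s$, (10) and (12) yield $y_{n+1}\lesssim L_{n+1}R+y_n^p$. Together with (11) and $y_0=L_0=0$, this shows that every $y_n$ and $L_n$ is finite.

*Step 2: after rescaling, all iterates are small.* Let $\mathfrak B_0$ be a ball in $H^s$ centred at $0$. For small $\lambda\in2^{-\mathbb N}$ put
$$f^\lambda(x)=\lambda^{\frac2{p-1}}f(\lambda x),\qquad u^\lambda(t,x)=\lambda^{\frac2{p-1}}u(\lambda^2t,\lambda x).$$
Then $U_n(f^\lambda)=(U_nf)^\lambda$ on $I$. By (6), there is $\omega>0$ such that $\|u^\lambda\|_Y\le\lambda^{2\omega}\|u\|_Y$.

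From now on $y_n$ and $L_n$ refer to $\mathfrak B=\{f^\lambda:f\in\mathfrak B_0\}$. This set is stable under every $P_{\le N}$. Since $\|f^\lambda\|_{H^s}\le\lambda^{-s_c}\|f\|_{H^s}$, we may take $R=\lambda^{-d}$ for small $\lambda$.

Put $\eta=\lambda^\omega$ and $\varepsilon=C_0\eta^{p-1}$. Fix an integer $k$ with
$$k\,\omega(p-1)(1-\sigma/s)>d+\omega.\tag{13}$$
Step 1, applied to $\mathfrak B_0$, gives $y_n\le C(k,\mathfrak B_0)\lambda^{2\omega}$ for $n\le k$. So for small $\lambda$ we have $\varepsilon\le\frac12$ and $y_n\le\eta/2$ for $n\le k$.

We claim that $y_n\le\eta$ for all $n$. Suppose this holds up to some index $n\ge k$. By (11), $L_j\le2C_0$ for $j\le n+1$. By (8), for $f\in\mathfrak B$,
$$\|U_{j+1}f-U_jf\|_S\lesssim\varepsilon^j\lambda^{-d}\qquad(j\le n).\tag{14}$$
Let $w=U_{n+1}f-U_kf$. By (14), (7) and (12),
$$\|w\|_S\lesssim\varepsilon^k\lambda^{-d},\qquad e_N(w)\lesssim\lambda^{-d}\min\{\varepsilon^k,N^{-s}\}.$$
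Also $(i\partial_t-\Delta)w=F(U_nf)-F(U_{k-1}f)$ has $L^{r/p}_{t,x}$ norm at most $2\eta^p$. Hence (10) gives
$$\|w\|_Y\le C\big(\lambda^{-d}\varepsilon^{k(1-\sigma/s)}+\eta^p\big),$$
with $C$ independent of $n$ and $\lambda$. By (13), the right side is $o(\eta)$ as $\lambda\to0$. Fix $\lambda$, independently of $n$, so that it is at most $\eta/2$. Then $y_{n+1}\le\eta$, which proves the claim.

*Step 3: the limit.* By (14), $U_nf$ converges in $S$ to a limit $u_f$. Fatou's lemma gives $\|u_f\|_Y\le\eta$, and then (8) gives $u_f=\Phi_f(u_f)$. Since $L_n\le2C_0$ for all $n$,
$$\|u_f-u_g\|_S\lesssim\|f-g\|_2,\qquad N^s\|P_Nu_f\|_{L^\infty_tL^2_x}\lesssim c_N(f).$$
The second bound shows that $\sum_NP_Nu_f$ converges in $C(I;H^s)$, with norm $\lesssim\|f\|_{H^s}$. As $c_N(g)\le c_N(f)+c_N(f-g)$, for every $K\ge1$ we get
$$\|u_f-u_g\|_{L^\infty_tH^s}\lesssim K^s\|f-g\|_2+\|f-g\|_{H^s}+\Big(\sum_{N>K}c_N(f)^2\Big)^{1/2}.$$
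Letting $g\to f$ and then $K\to\infty$ proves continuous dependence.

Undoing the scaling gives the solution map on $\mathfrak B_0$, with $T=\lambda^2$. Uniqueness in $S\cap L^r_{t,x}$ follows from (8) on short subintervals, where the $L^r_{t,x}$ norms are small. Uniqueness in $C_tH^s$ for $s\ge2$ is Lemma 9 below. ∎

## 4. The heat equation

*Proof of Theorem 2.* Choose $\sigma$ with $\max\{0,s_c\}<\sigma<\min\{s,\frac dq\}$ and put $\frac d{r_0}=\frac dq-\sigma$. Then $W^{s,q}\subset L^{r_0}$ and $\beta_0:=d(p-1)/r_0<2$. For $T\le1$ let
$$\|u\|_*=\sup_{0<t\le T}\big(\|u(t)\|_{W^{s,q}}+t^{d/(2r_0)}\|u(t)\|_\infty\big),\qquad\mathcal Du(t)=\int_0^te^{(t-\tau)\Delta}F(u(\tau))\,d\tau .$$
We use the standard bounds, for $0<t\le1$ and $\alpha'>\alpha$,
$$\|e^{t\Delta}g\|_\infty\lesssim t^{-d/(2r_0)}\|g\|_{r_0},\qquad\|e^{t\Delta}g\|_{W^{\alpha',q}}\lesssim t^{-(\alpha'-\alpha)/2}\|g\|_{B^\alpha_q}.$$
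In particular $\|e^{t\Delta}f\|_*\lesssim\|f\|_{W^{s,q}}$.

Because $0<s<p+2+\frac1q$ and $\beta_0<2$, we can choose $\alpha\in(0,p+\frac1q)$, $\beta\in(0,\beta_0]$ and $\epsilon>0$ with
$$s+\epsilon-2+\beta_0<\alpha+\beta\le s .$$
For $r=d(p-1)/\beta\ge r_0$, Hölder gives $\|u(\tau)\|_r^{p-1}\lesssim\tau^{-(\beta_0-\beta)/2}\|u\|_*^{p-1}$. So by Corollary 6, for some $\theta>0$,
$$\|\mathcal Du(t)\|_{W^{s+\epsilon,q}}\lesssim\|u\|_*^p\int_0^t(t-\tau)^{-\frac{s+\epsilon-\alpha}2}\tau^{-\frac{\beta_0-\beta}2}\,d\tau\lesssim T^\theta\|u\|_*^p.\tag{15}$$

Next, $\|u(\tau)\|_\infty^{p-1}\le\tau^{-\beta_0/2}\|u\|_*^{p-1}$. Estimating $F(u)$ in $L^{r_0}$ for $\tau<t/2$ and in $L^\infty$ for $\tau>t/2$ gives
$$t^{d/(2r_0)}\|\mathcal Du(t)\|_\infty\lesssim T^{1-\beta_0/2}\|u\|_*^p .$$
By (1), we also have
$$\|\mathcal Du-\mathcal Dv\|_{L^\infty_tL^q_x}\lesssim T^{1-\beta_0/2}(\|u\|_*+\|v\|_*)^{p-1}\|u-v\|_{L^\infty_tL^q_x}.$$

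Let $\|f\|_{W^{s,q}}\le R$. For a suitable $C$ and small $T=T(R)$, the map $u\mapsto e^{t\Delta}f+\mathcal Du$ is therefore a contraction of the closed subset $\{\|u\|_*\le CR\}$ of $C([0,T];L^q)$. Its fixed point $u_f$ is Lipschitz in $f$ for the $L^q$ norms. By Gronwall's inequality, it is the only solution with $\|u\|_*<\infty$.

Finally, $\mathcal Du_f$ is bounded in $W^{s+\epsilon,q}$ by (15). By interpolation with $L^q$, it belongs to $C([0,T];W^{s,q})$ and depends continuously on $f$ in that space. The same is true of $e^{t\Delta}f$. Lemma 9 completes the proof. ∎

## 5. Uniqueness and non-existence

Suppose $s\ge\max\{2,s_c\}$. Then $s\ge\frac{p-1}ps_c+\frac2p=\frac dq-\frac d{pq}$, so $W^{s,q}\subset L^{pq}$. For $u\in C_tW^{s,q}$, both $\Delta u$ and $F(u)$ therefore lie in $C_tL^q$. In particular, Duhamel and distributional solutions coincide.

The following uniqueness argument is standard.

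**Lemma 9.** If $s\ge\max\{2,s_c\}$, each equation has at most one solution in $C([0,T];W^{s,q})$ with a given datum.

*Proof.* Let $w=u-v$ be the difference of two such solutions. It suffices to show $w=0$ for short times. The source term in the equation for $w$ is bounded by $V|w|$, where $V=p(|u|+|v|)^{p-1}$. If $q>d/2$, then $V$ is bounded and Gronwall's inequality applies.

Let $q\le d/2$. Put $b=d/2$, except that $b=d$ for (NLH) with $q=d/2$. By Sobolev embedding, the trajectories of $u$ and $v$ are compact in $L^{\max\{q,\,b(p-1)\}}$. By uniform integrability, for each $\epsilon>0$ there is $K$ with $\|V1_{V>K}\|_{L^\infty_tL^b_x}\le\epsilon$.

For (NLS) we have $d\ge4$. The endpoint Strichartz estimate [KT] bounds $w$ in $Z=L^\infty_tL^2_x\cap L^2_tL_x^{2d/(d-2)}$ by its source in $L^1_tL^2_x+L^2_tL_x^{2d/(d+2)}$.

For (NLH), maximal regularity [LSU] bounds $w$ in $Z=W^{1,q}_tL^q_x\cap L^q_tW^{2,q}_x$ by its source in $L^q_{t,x}$, uniformly for $T\le1$.

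In both cases $\|w\|_Z<\infty$, and the Hölder and Sobolev inequalities give $\|w\|_Z\lesssim(\epsilon+KT)\|w\|_Z$. Choose $\epsilon$ and then $T$ small. ∎

*Proof of Theorem 3.* Suppose a solution $u$ exists. Write $x=(x_1,x')$. Since $-u(t,-x_1,x')$ is a solution with the same datum, Lemma 9 shows that $u$ is odd in $x_1$. Fix $t\in(0,T]$. Integrating the equation in time gives
$$g:=\int_0^tF(u(\tau))\,d\tau\in W^{s-2,q}\subset W^{p+1/q,\,q}.$$
We compute the differences $\delta_h^mg$ in the variable $x_1$ in two ways. When $d=1$, spaces of functions of $x'$ are to be read as $\mathbb C$.

*From the regularity of $g$.* We have $N^{p+1/q}\|P_Ng\|_q\to0$ as $N\to\infty$. By Bernstein in $x_1$, $g$ is continuous in $x_1$ with values in $L^q_{x'}$, and as $h\downarrow0$,
$$\sup_{x_1}\|\delta_h^mg(x_1,\cdot)\|_{L^q_{x'}}\lesssim\sum_N\min\{1,hN\}^mN^{1/q}\|P_Ng\|_q=o(h^p).\tag{16}$$

*From the oddness of $u$.* Let $\ell=\max\{p,q\}<pq$. We claim that $s>1+\frac dq-\frac{d-1}\ell$. This is clear for $d=1$. For $d\ge2$ it follows from
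$$s\ge\frac{p-1}p\,s_c+\frac1p\Big(p+2+\frac1q\Big)=1+\frac dq-\frac{d-1}{pq}.$$
Bernstein's inequality therefore gives $W^{s,q}\subset C^1_b(\mathbb R_{x_1};L^\ell_{x'})$. So $b(\tau)=\partial_1u(\tau,0,\cdot)$ is continuous in $\tau$ with values in $L^\ell_{x'}$.

Since $u(\tau,0,\cdot)=0$, for every $y\in\mathbb R$ we have $h^{-1}u(\tau,hy,\cdot)\to y\,b(\tau)$ in $L^\ell_{x'}$, boundedly in $\tau$. Put $\psi(y)=|y|^{p-1}y$. The homogeneity of $F$, the bound $\ell\ge p$ and dominated convergence give
$$h^{-p}g(hy,\cdot)\longrightarrow\psi(y)\int_0^tF(b(\tau))\,d\tau\qquad\text{in }L^1_{\rm loc}(dx').$$
Apply this at $y,y+1,\dots,y+m$ and compare with (16). We obtain
$$\delta_1^m\psi(y)\int_0^tF(b(\tau))\,d\tau=0\qquad\text{for all }y\in\mathbb R,\ t\in(0,T].$$

Near $y=0$, the function $\delta_1^m\psi$ equals $(-1)^m\psi$ plus a smooth function. Since $p$ is not an odd integer, $\psi$ is not smooth at $0$, so $\delta_1^m\psi\not\equiv0$. Hence the integral vanishes for every $t$. Differentiating at $t=0$ gives $\partial_1f(0,\cdot)=b(0)=0$, a contradiction. ∎
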